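\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{claimproof}{Proof of claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sd}{\mathbin{\Delta}}

\title{On interpretations of classes of tree rank 2\\ and their sparsification: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gajarsk\'y and McCarty [ICALP 2024] proved that a graph class is interpretable in a class of tree rank $2$ if and only if it is a perturbation of a locally almost near-covered class. They also gave a polynomial time algorithm that finds a suitable sparse preimage, provided that the bounds witnessing tree rank $2$ are efficiently computable.

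We give a short proof of both results, which uses nothing beyond the locality of first-order logic. The sparse preimage records how the neighborhood of each vertex differs from that of a greedily chosen center, and three counting arguments show that it has tree rank $2$. Half-graphs, Ramsey-type arguments and VC-dimension are not needed. For the algorithm, it is enough that the bounds are computable.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The first-order model checking problem is well understood on sparse graphs. One way to carry this understanding over to dense graphs is to look at graphs $I(H)$ that are defined inside a sparse graph $H$ by a fixed first-order interpretation $I$. A sentence about $I(H)$ translates into a sentence about $H$, but an algorithm can exploit this only if it knows $H$. This leads to the \emph{efficient sparsification problem}: given a graph $G$ from a class interpretable in a sparse class, compute a sparse graph in which $G$ is interpreted by a fixed interpretation.

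For classes of bounded degree the problem was solved in~\cite{bd}. These classes form the first level of the \emph{tree rank} hierarchy, which was introduced in~\cite{elementary} to study model checking with elementary dependence on the formula. This paper is about the second level. Let $T_{2,m}$ be the tree whose root has $m$ children, each of which has $m$ leaf children.

\begin{definition}
\label{def:rank}
A graph class $\C$ has \emph{tree rank at most $2$} if there is a function $m\colon\N\to\N$ such that, for every $r$, no graph in $\C$ has a subgraph that is an ${\le}r$-subdivision of $T_{2,m(r)}$. If $m$ can be chosen computable, we call $\C$ \emph{computably bounded}.
\end{definition}

We write ``tree rank $2$'' for ``tree rank at most $2$''. The difference is immaterial below, since all star forests can be added to such a class. Gajarsk\'y and McCarty~\cite{gm} described the interpretations of these classes as follows; the remaining terms are defined in Section~\ref{sec:prelims}.

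\begin{theorem}[\cite{gm}]
\label{thm:char}
For every graph class $\C$, the following conditions are equivalent:
\begin{itemize}
\item $\C$ is interpretable in a class of tree rank $2$.
\item $\C$ is a perturbation of a locally almost near-covered class.
\end{itemize}
\end{theorem}

\paragraph*{Our contribution}
We give a short, self-contained proof of Theorem~\ref{thm:char}, and of the following form of the accompanying algorithmic result.

\begin{theorem}
\label{thm:alg}
Suppose that $\C$ is interpretable in a computably bounded class of tree rank $2$. Then there are a class $\D$ of tree rank $2$ and an interpretation $I$ such that, given $G\in\C$, a graph $H\in\D$ with $G=I(H)$ can be computed in polynomial time.
\end{theorem}

In~\cite{gm} this is proved for \emph{efficiently bounded} classes. For these, the function $m$ is required to be \emph{nice}:\footnote{The printed definition in~\cite{gm} leaves implicit that the nice function is the bound $m$. This is the meaning announced in the introduction of that paper and used in its proofs.} given $r\le n$, an algorithm running in time polynomial in $n$ outputs $m(r)$ or correctly reports that $m(r)>n$. Trying $n=r,r+1,\ldots$ shows that nice functions are computable, so Theorem~\ref{thm:alg} contains the result of~\cite{gm}. As there, the degree of the polynomial depends on $\C$.

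\paragraph*{Related work}
The difficult direction of Theorem~\ref{thm:char} is the construction of a sparse preimage. In~\cite{gm}, the vertices are grouped into the components of a near-twin graph, and dense pairs of components are flipped. The analysis rests on a lemma saying that, in the absence of large half-graphs, each component consists of pairwise near-twins. It continues with a density dichotomy from~\cite{bd}, a Ramsey-type lemma and eight claims about the flipped graph. The other direction uses the characterization from~\cite{bd} of interpretations of bounded degree. The algorithm uses the main lemma of~\cite{blcw}, which depends on the $(p,q)$-theorem. We use none of these results.

Dreier, Gajarsk\'y and Pilipczuk~\cite{dgp} have since solved the sparsification problem for all classes of structurally bounded expansion, using Haussler's packing lemma and the half-graph lemma of~\cite{gm}. Their output class has bounded expansion and is transducible from the input class. This does not guarantee tree rank $2$, because star forests already transduce all the trees $T_{2,m}$.

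Several of our ingredients are borrowed. Covering a graph by near-twins of a few vertices goes back to~\cite{bd}. Storing a neighborhood as its difference from a similar one is a standard device; see for example~\cite{sd}. Lemma~\ref{lem:rank} is from~\cite{gm}, and we prove it directly with a tree argument from~\cite{elementary}. Lemmas~\ref{lem:local} and~\ref{lem:forward} combine a well-known use of locality (see~\cite{blcw}) with the isolation of high-degree vertices used in~\cite{gm}. The algorithm follows the guess-and-test scheme of~\cite{gm}, and the idea of sampling three distant vertices of each color in Lemma~\ref{lem:guess} comes from~\cite{blcw}. The main new part is the construction and analysis in Section~\ref{sec:main}.

\paragraph*{Outline of our approach}
Let $G$ come from a locally almost near-covered class. For a suitable constant $k$, we pick a maximal set of vertices of degree more than $k$ in which no two are $k$-near-twins, and call them centers. Every vertex $u$ stores three short lists: a center $c(u)$ that is its near-twin (if $u$ has degree more than $k$), the centers adjacent to $u$, and the vertices on which $u$ and $c(u)$ disagree. These lists determine $G$. The preimage consists of links from each vertex to the entries of its lists, and we must show that few vertices in any ball are listed often.

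Suppose that $k+1$ vertices have the same first two lists. Then they appear on almost the same third lists. No third list is long enough to hold all of them, so each of them appears only a few times. This settles balls of radius $4$. Larger balls reduce to this case, since two near-twins of high degree have a common neighbor, and so the high-degree part of a large ball is covered by a few small balls.

\paragraph*{Organisation of the paper}
Section~\ref{sec:prelims} contains the definitions and the facts from logic that we need. Section~\ref{sec:main} gives the construction just described. In Section~\ref{sec:interps} we prove Theorems~\ref{thm:char} and~\ref{thm:alg}.

\section{Preliminaries}
\label{sec:prelims}

\noindent\textbf{Graph theory.}
Graphs are finite and simple. The set of neighbors of $v$ in $G$ is $N^G(v)$. The \emph{$r$-ball} $N^G_r(v)$ is the set of vertices at distance at most $r$ from $v$, and $N^G_r(Y)$ is the union of the $r$-balls around the vertices of $Y$. An \emph{${\le}r$-subdivision} of a graph arises by subdividing each edge at most $r$ times. For $g\colon\N\to\N$, we call $G$ \emph{$g$-sparse at radius $r$} if every $r$-ball contains at most $g(r)$ vertices of degree more than $g(r)$ in $G$, and \emph{$g$-sparse} if this holds for all $r$.

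\medskip
\noindent\textbf{Near-twins and flips.}
Vertices $u,v$ are \emph{$k$-near-twins} in $G$ if $|N^G(u)\sd N^G(v)|\le k$. A graph is \emph{$(k,m)$-near-covered} if any $m+1$ of its vertices include two $k$-near-twins. A class is \emph{locally almost near-covered} if there are $k,m\colon\N\to\N$ such that, in each of its graphs and for each $r$, every $r$-ball induces a $(k(r),m(r))$-near-covered graph. It is convenient to restate this in terms of near-twins in the whole graph.

\begin{definition}
For $t\colon\N\to\N$, a graph $G$ is \emph{$t$-clustered} if, for all $r$, every $r$-ball is a union of at most $t(r)$ sets, each consisting of pairwise $t(r)$-near-twins in $G$. We call these sets \emph{clusters}.
\end{definition}

\begin{lemma}
\label{lem:clustered}
A class is locally almost near-covered if and only if, for some $t$, all of its graphs are $t$-clustered.
\end{lemma}
\begin{proof}
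Given $t$, take $k=m=t$. Among $t(r)+1$ vertices of an $r$-ball two share a cluster, and near-twins remain near-twins in induced subgraphs.

Given $k$ and $m$, take a maximal set $Y\subseteq N^G_r(v)$ containing no two $k(r+1)$-near-twins in $G$. Its vertices have the same neighborhoods in $G[N^G_{r+1}(v)]$ as in $G$, so $|Y|\le m(r+1)$. Group each vertex of $N_r^G(v)$ with a $k(r+1)$-near-twin in $Y$. By the triangle inequality, $t(r)=\max\{2k(r+1),m(r+1)\}$ works.
\end{proof}

To \emph{flip} a graph, we take a partition of its vertex set, choose some unordered pairs of parts (a part may be paired with itself), and complement the adjacency of all distinct $u,v$ whose parts form a chosen pair. If there are at most $p$ parts, the result is a \emph{$p$-flip}. Repeating a flip undoes it. If $u$ and $u'$ lie in the same part, then a flip can change $N(u)\sd N(u')$ only in the elements $u$ and $u'$. A class $\C$ is a \emph{perturbation} of $\C'$ if, for some $p$, each graph in $\C$ is a $p$-flip of a graph in $\C'$.

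For $S\subseteq V(G)$, the partition $\F_S$ has a singleton part for each vertex of $S$ and groups the other vertices by their neighborhoods in $S$. It has at most $|S|+2^{|S|}$ parts. An \emph{$S$-flip} of $G$ is a flip with respect to $\F_S$.

\medskip
\noindent\textbf{Logic, interpretations and locality.}
As in~\cite{gm}, graphs may be colored by unary predicates, which play no role in distances, degrees or tree rank. An \emph{interpretation} $I$ consists of first-order formulas $\delta(x)$ and $\psi(x,y)$, the latter symmetric and irreflexive. The vertices of $I(H)$ are the vertices of $H$ satisfying $\delta$, and its edges are the pairs of them satisfying $\psi$. A class $\C$ is \emph{interpretable} in $\D$ if $\C\subseteq I(\D)$ for some $I$.

We use two classical facts. The first is Gaifman's theorem~\cite{gaifman}: a formula $\psi(x,y)$ of quantifier rank $q$ can be effectively rewritten as a Boolean combination of sentences and formulas that are $7^q$-local. Here $\alpha(x,y)$ is \emph{$\ell$-local} if $\alpha(u,v)$ always has the same truth value in $H$ as in $H[N_\ell^H(u)\cup N_\ell^H(v)]$.

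The second concerns the \emph{$q$-type} of a tuple of vertices, which is the set of formulas of quantifier rank at most $q$ that it satisfies. The number of $q$-types of vertices is bounded by a computable function of $q$ and the number of predicates. Moreover, the $q$-types of $u$ in $H_1$ and of $v$ in $H_2$ determine the $q$-type of $(u,v)$ in the disjoint union of $H_1$ and $H_2$ (see~\cite{makowsky}).

For $S\subseteq V(H)$, let $H_S$ be $H$ with all edges incident to $S$ deleted. In the next lemma it matters that $b$ does not depend on $S$.

\begin{lemma}
\label{lem:local}
For every formula $\psi(x,y)$ there are $b\in\N$ and a nondecreasing computable function $\kappa$ with the following property. For every colored graph $H$ and every $S\subseteq V(H)$ there is a coloring $\chi_S$ of $V(H)$ with at most $\kappa(|S|)$ colors such that, for $u,v$ at distance more than $b$ in $H_S$, whether $H\models\psi(u,v)$ depends only on $\chi_S(u)$ and $\chi_S(v)$.
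\end{lemma}
\begin{proof}
Let $q$ be the quantifier rank of $\psi$, and put $\ell=7^q$ and $b=2\ell+1$. Ignore the predicates that do not occur in $\psi$. For each $s\in S$, add to $H_S$ one predicate for $\{s\}$ and one for $N^H(s)$. Adjacency in $H$ is now defined in $H_S$ without quantifiers. Substituting this definition into $\psi$ gives a formula of quantifier rank $q$, depending only on $\psi$ and $|S|$, that expresses $H\models\psi(u,v)$ in $H_S$.

Apply Gaifman's theorem to this formula, and let $q'$ bound the quantifier ranks of the resulting local formulas. The sentences have fixed truth values in $H_S$. If $\dist_{H_S}(u,v)>b$, then the $\ell$-balls around $u$ and $v$ in $H_S$ are disjoint and nonadjacent. So we can let $\chi_S(u)$ be the $q'$-type of $u$ in the subgraph of $H_S$ induced by its $\ell$-ball. Both $q'$ and a bound on the number of types are computable from $|S|$.
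\end{proof}

\section{A lemma about clustered graphs}
\label{sec:main}

The following lemma is the core of both theorems.

\begin{lemma}
\label{lem:main}
There are an interpretation $I_0$ and a polynomial time algorithm that, for any graph $G$ and any $k\in\N$, computes a colored graph $\SSS_k(G)$ with $G=I_0(\SSS_k(G))$.

Moreover, for every function $t$ there is a function $g$, computable if $t$ is, such that $\SSS_{t(6)}(G)$ is $g$-sparse whenever $G$ is $t$-clustered.
\end{lemma}

\begin{proof}
Throughout the proof, neighborhoods, balls and near-twins refer to $G$ unless stated otherwise.

\medskip
\noindent\textbf{Constructing $\boldsymbol{H=\SSS_k(G)}$.}
Greedily choose a maximal set $Z$ of vertices of degree more than $k$ in which no two are $k$-near-twins. Call its elements \emph{centers}. By maximality, every vertex $u$ of degree more than $k$ has a $k$-near-twin $c(u)\in Z$, possibly $u$ itself. For $u$ of degree at most $k$ put $c(u)=\bot$, where $N(\bot)=\emptyset$. Define
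\[
P(u)=\{c(u)\}\cap Z,\qquad Q(u)=N(u)\cap Z,\qquad R(u)=N(u)\sd N(c(u)).
\]
Then $|R(u)|\le k$ for every $u$. Since $v\in N(c(u))$ is equivalent to $c(u)\in Q(v)$, for all $u,v\in V(G)$ we have
\begin{equation}
\label{eq:key}
v\in R(u)\quad\Longleftrightarrow\quad\text{exactly one of }\ uv\in E(G)\ \text{ and }\ c(u)\in Q(v)\ \text{ holds.}
\end{equation}

To build $H$, start from the edgeless graph on $V(G)$. For each $L\in\{P,Q,R\}$, each $u\in V(G)$ and each $v\in L(u)$, add a path $u,a,a',v$ through two new vertices (a triangle if $u=v$). Give $a$ the color $L$, and give $a'$ a fourth color. We call this an \emph{$L$-link from $u$ to $v$}. All of this takes polynomial time.

If $c(u)\neq\bot$, then $u$ has more than $k$ neighbors and so shares one with $c(u)$. Thus $c(u)\in N_2(u)$, and the ends of every link are at distance at most $3$ in $G$. Links have length $3$, and therefore
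\begin{equation}
\label{eq:dist}
\dist_G(u,v)\le\dist_H(u,v)\qquad\text{for all }u,v\in V(G).
\end{equation}

\medskip
\noindent\textbf{Recovering $\boldsymbol{G}$.}
The vertices of $G$ are those having none of the four colors, and the existence of an $L$-link between two of them is first-order expressible. By~\eqref{eq:key}, $uv\in E(G)$ if and only if exactly one of the following holds:
\begin{itemize}
\item there is an $R$-link from $u$ to $v$;
\item for some $z\in V(G)$, there are a $P$-link from $u$ to $z$ and a $Q$-link from $v$ to $z$.
\end{itemize}
If $\theta(u,v)$ expresses this, then $x\ne y\wedge\theta(x,y)\wedge\theta(y,x)$ serves as the edge formula of $I_0$.

\medskip
\noindent\textbf{Showing that $\boldsymbol{H}$ is sparse.}
Now let $G$ be $t$-clustered and $k=t(6)$. A cluster of a $6$-ball contains at most one center, so
\begin{equation}
\label{eq:centers}
\text{every $6$-ball contains at most $k$ centers.}
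\end{equation}
Call $v,v'\in V(G)$ \emph{similar} if $c(v)=c(v')$ and $Q(v)=Q(v')$. A vertex of $G$ is \emph{special} if it is a center or its similarity class has at most $k$ elements.

\begin{claim}
\label{cl:degree}
A vertex $v\in V(G)$ that is not special has degree at most $2k^2+2k+1$ in $H$.
\end{claim}
\begin{claimproof}
By~\eqref{eq:centers} we have $|Q(v)|\le k$, so at most $2k+1$ links start at $v$. As $v\notin Z$, only $R$-links end at $v$. Let $v_1,\ldots,v_k$ be distinct vertices other than $v$ that are similar to $v$.

Suppose that $v\in R(u)$. Since $|R(u)|\le k$, we have $v_i\notin R(u)$ for some $i$. Since $Q(v)=Q(v_i)$, it follows from~\eqref{eq:key} that $u\in N(v)\sd N(v_i)$. Since $c(v)=c(v_i)$, this set equals $R(v)\sd R(v_i)$ and has at most $2k$ elements. Hence there are at most $k\cdot 2k$ choices for $u$.
\end{claimproof}

\begin{claim}
\label{cl:special}
Every $4$-ball contains at most $K:=k+k(k+1)2^k$ special vertices.
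\end{claim}
\begin{claimproof}
Let $Z'=Z\cap N_6(y)$, so that $|Z'|\le k$ by~\eqref{eq:centers}. Every $v\in N_4(y)$ has $c(v)\in Z'\cup\{\bot\}$ and $Q(v)\subseteq Z'$. Thus at most $(k+1)2^k$ similarity classes meet $N_4(y)$. Apart from the at most $k$ centers, each class contributes at most $k$ special vertices.
\end{claimproof}

\begin{claim}
\label{cl:cover}
Let $v\in V(G)$, $r\in\N$ and $T=t(r+2)$. There is a set $Y\subseteq V(G)$ with $|Y|\le T$ such that every $w\in N_r(v)\setminus N_4(Y)$ has degree at most $6(T+1)^3$ in $H$.
\end{claim}
\begin{claimproof}
Let $Y$ contain one vertex from each nonempty cluster of $N_{r+2}(v)$. Every $u\in N_2(w)$ lies in $N_{r+2}(v)$, so it has a $T$-near-twin $y\in Y$. As $w\notin N_4(Y)$, the vertices $u$ and $y$ have no common neighbor. Hence $u$ has degree at most $T$ in $G$. It follows that $|N_3(w)|\le(T+1)^3$. Every link at $w$ has its other end in $N_3(w)$, and between two vertices there are at most three links in each direction.
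\end{claimproof}

Consider an $r$-ball $B$ of $H$. The new vertices have degree $2$. By~\eqref{eq:dist}, the set $B\cap V(G)$ lies in a $2r$-ball of $G$. Apply Claim~\ref{cl:cover} to that ball, with $T=t(2r+2)$, and put
\[
g(r)=\max\{2k^2+2k+1,\ 6(T+1)^3,\ TK\}.
\]
By Claims~\ref{cl:degree} and~\ref{cl:cover}, a vertex of $B$ of degree more than $g(r)$ in $H$ is special and lies in $N_4(Y)$. By Claim~\ref{cl:special}, there are at most $TK\le g(r)$ such vertices.
\end{proof}

\section{Interpretations of graph classes of tree rank 2}
\label{sec:interps}

We first relate tree rank $2$ to $g$-sparse graphs (Section~\ref{sec:rank}). We then prove the characterization (Section~\ref{sec:char}) and give the algorithm (Section~\ref{sec:alg}).

\subsection{Classes of tree rank at most 2}
\label{sec:rank}

The condition in the next lemma is called \emph{locally almost bounded degree} in~\cite{gm}.

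\begin{lemma}
\label{lem:rank}
A class has tree rank at most $2$ if and only if, for some $g$, all of its graphs are $g$-sparse. If the class is computably bounded, then $g$ can be chosen computable.
\end{lemma}
\begin{proof}
An ${\le}r$-subdivision of $T_{2,m}$ has $m$ vertices of degree more than $m$ within distance $r+1$ of its root. So it does not occur in a $g$-sparse graph when $m=g(r+1)+1$.

Conversely, let $m=m(r)$ be as in Definition~\ref{def:rank} and put $g(r)=(m+1)^r+rm+m^2$. Suppose that $N_r^G(v)$ contains a set $W$ of more than $g(r)$ vertices of degree more than $g(r)$. In a breadth-first search tree rooted at $v$, keep only the paths from $v$ to $W$. The resulting tree has depth at most $r$ and more than $(m+1)^r$ vertices, so some vertex $u$ has more than $m$ children. This gives $m$ paths of length between $1$ and $r$ from $u$ to $W$ that are disjoint apart from $u$. They cover at most $rm+1$ vertices, and their ends in $W$ have degree more than $rm+m^2$. So we can greedily attach $m$ unused neighbors to each of these ends. This yields an ${\le}r$-subdivision of $T_{2,m}$, a contradiction.
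\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}
\label{sec:char}

For the forward direction we apply Lemma~\ref{lem:local} twice, first to find the flip and then to find the clusters.

\begin{lemma}
\label{lem:forward}
For every interpretation $I$ and function $g$ there are $p\in\N$ and a function $t$, computable if $g$ is, such that $I(H)$ is a $p$-flip of a $t$-clustered graph whenever $H$ is $g$-sparse.
\end{lemma}
\begin{proof}
Take $b$ and $\kappa$ from Lemma~\ref{lem:local} for the edge formula of $I$, and put $p=\kappa(0)$ and $G=I(H)$. Partition $V(G)$ according to $\chi_\emptyset$. Flip the parts $A,B$ if some (equivalently, all) $u\in A$ and $v\in B$ at distance more than $b$ in $H$ are adjacent in $G$. In the resulting graph $G'$, the ends of each edge are at distance at most $b$ in $H$. Thus $N_r^{G'}(v)\subseteq N^H_{br}(v)$.

Fix $v\in V(G)$ and $r\in\N$. Put $d=g(br+b)$, and let $S$ be the set of vertices of $N^H_{br+b}(v)$ of degree more than $d$ in $H$. Then $|S|\le d$. For $u\in N_r^{G'}(v)$, the ball $B_u=N_b^{H_S}(u)$ lies in $N^H_{br+b}(v)$, where all degrees in $H_S$ are at most $d$. Hence $|B_u|\le(d+1)^b$.

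Split $N_r^{G'}(v)$ into at most $p\cdot\kappa(d)$ clusters according to $\chi_\emptyset$ and $\chi_S$. Let $u,u'$ be in the same cluster, and let $w\in V(G)\setminus(B_u\cup B_{u'})$. As $\chi_S(u)=\chi_S(u')$, the vertex $w$ is adjacent in $G$ to both or neither of $u,u'$. As $\chi_\emptyset(u)=\chi_\emptyset(u')$, the same holds in $G'$. So $t(r)=\max\{p\cdot\kappa(d),\,2(d+1)^b\}$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The forward direction follows from Lemmas~\ref{lem:rank}, \ref{lem:forward} and~\ref{lem:clustered}, in this order.

For the backward direction, Lemma~\ref{lem:clustered} gives $p$ and $t$ such that every $G\in\C$ is a $p$-flip of a $t$-clustered graph $G'$. We \emph{record the flip} in $\SSS_{t(6)}(G')$ as follows. For $i\le p$, let a predicate $A_i$ mark the $i$-th part, and let $B_i$ mark the union of the parts flipped with it. Let $I_p$ be the interpretation that applies $I_0$ and then complements the adjacency of all distinct $x,y$ satisfying $\bigvee_{i\le p}\bigl((A_i(x)\wedge B_i(y))\vee(A_i(y)\wedge B_i(x))\bigr)$. Then $I_p$ recovers $G$ from the marked graph. By Lemmas~\ref{lem:main} and~\ref{lem:rank}, these marked graphs form a class of tree rank $2$.
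\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}
\label{sec:alg}

The algorithm is not given the flip from Lemma~\ref{lem:forward}. We show that one of polynomially many $S$-flips is an adequate substitute. It will be wrong only inside a bounded number of small balls, which does no harm.

\begin{lemma}
\label{lem:guess}
For every $p\in\N$ and function $t$ there is a function $t'$, computable if $t$ is, with the following property. If $G$ is a $p$-flip of a $t$-clustered graph $G'$, then $G$ has a $t'$-clustered $S$-flip for some $S\subseteq V(G)$ with $|S|\le 3p$.
\end{lemma}
\begin{proof}
Call the parts of the given flip \emph{color classes}. Put $F(u,w)=1$ if the color classes of $u$ and $w$ form a flipped pair, and $F(u,w)=0$ otherwise. If $u,w$ are distinct and nonadjacent in $G'$, then $F(u,w)$ is just their adjacency in $G$.

From each color class, greedily choose vertices at pairwise distance more than $2$ in $G'$, stopping when three are chosen or none can be added. Let $S$ be the set of chosen vertices, and let $X=N_2^{G'}(S)$. Define $\F_S$ using adjacency in $G$.

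\begin{claim}
\label{cl:constant}
For all $A,B\in\F_S$, the function $F$ is constant on $(A\times B)\setminus(X\times X)$.
\end{claim}
\begin{claimproof}
Let $u,u'\in A$ and $w,w'\in B\setminus X$. We first show that $F(u,w)=F(u',w)$. We may assume $u\ne u'$, so that $u,u'\notin S$. As $w\notin X$, three vertices were chosen from its color class. Each of $u,u'$ is adjacent in $G'$ to at most one of them, so one of them, say $s$, is adjacent in $G'$ to neither. Since $u$ and $u'$ have the same adjacency to $s$ in $G$, we get
\[
F(u,w)=F(u,s)=F(u',s)=F(u',w).
\]
Next, let $s'$ be a vertex chosen from the color class of $u'$. Neither $w$ nor $w'$ is equal to $s'$ or adjacent to it in $G'$, and they have the same adjacency to $s'$ in $G$. Hence
\[
F(u',w)=F(s',w)=F(s',w')=F(u',w').
\]
So $F$ is constant on $A\times(B\setminus X)$, and by symmetry on $(A\setminus X)\times B$. If both of these sets are nonempty, then they intersect.
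\end{claimproof}

Let $G''$ be the $S$-flip of $G$ in which $A,B$ are flipped exactly when $F$ takes the value $1$ on $(A\times B)\setminus(X\times X)$. By Claim~\ref{cl:constant}, $G''$ and $G'$ differ only on pairs of vertices of $X$. A path in $G''$ is thus either a path in $G'$ or ends with a path in $G'$ that starts in $X$. Consequently
\[
N_r^{G''}(v)\subseteq N_{r+2}^{G'}(\{v\}\cup S).
\]
The right side is a union of at most $(3p+1)\,t(r+2)$ clusters of $G'$. Split each of them according to the color classes and the at most $q:=3p+2^{3p}$ parts of $\F_S$. The two flips leading from $G'$ to $G''$ add at most $u$ and $u'$ to $N(u)\sd N(u')$ when $u,u'$ lie in the same piece. So $t'(r)=(3p+1)\,pq\,t(r+2)+2$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemmas~\ref{lem:rank}, \ref{lem:forward} and~\ref{lem:guess}, there are $p$ and a computable function $t'$ such that every $G\in\C$ has a $t'$-clustered $S$-flip with $|S|\le 3p$. Let $g$ be the computable function that Lemma~\ref{lem:main} gives for $t'$, and put $k=t'(6)$ and $q=3p+2^{3p}$. On an input $G\in\C$ with $n$ vertices, the algorithm works as follows.
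\begin{enumerate}
\item Run for $n$ steps a fixed program that prints $g(0),g(1),g(2),\ldots$
\item For every $S\subseteq V(G)$ with $|S|\le 3p$ and every $S$-flip $G''$ of $G$, compute $\SSS_k(G'')$ and record the flip in it, as in the proof of Theorem~\ref{thm:char}.
\item Output the first of these graphs that is $g$-sparse at every radius $r$ for which $g(r)$ was printed.
\end{enumerate}
There are $O(n^{3p})$ candidates, and each is built and tested in polynomial time. Every candidate $H$ satisfies $G=I_q(H)$. By Lemma~\ref{lem:main} some candidate is $g$-sparse, so the algorithm does produce an output.

Let $\D$ be the class of outputs on inputs from $\C$, and fix $r$. The value $g(r)$ is printed once $n$ is large enough in terms of $r$. So every graph in $\D$ is either $g$-sparse at radius $r$ or has at most $h(r)$ vertices, for some function $h$. Thus all graphs in $\D$ are $\max\{g,h\}$-sparse, and $\D$ has tree rank $2$ by Lemma~\ref{lem:rank}.
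\end{proof}

\section{Conclusions}

The proof suggests two questions.
\begin{enumerate}
\item Lemma~\ref{lem:main} uses a single layer of centers. Can a construction with several layers give an equally simple description of the classes interpretable in classes of tree rank $d$, for $d\ge3$?
\item The degree of the polynomial in Theorem~\ref{thm:alg} depends on $\C$ only because of the search for $S$. The algorithm of~\cite{dgp} runs in time $O(n^4)$. Can a fixed degree be achieved while keeping the output of tree rank $2$?
\end{enumerate}

\end{document}
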